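\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[A lower bound for the moduli part]{A uniform lower bound for the moduli part of a log Calabi--Yau fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\xdiv}{\operatorname{div}}
\newcommand{\red}{{\operatorname{red}}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{theorem}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{say}[thm]{}
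\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
We prove a quantitative form of Kawamata's positivity theorem.
Consider an lc-trivial fibration whose general fiber is an
$\epsilon$-lc pair of dimension $d$. We show that its moduli part stays
pseudo-effective after subtracting $c$ times the divisor of non-klt
degenerations, where $c>0$ depends only on $d$ and $\epsilon$.
The fibers need not lie in a bounded family, and nothing is assumed
about the models of the degenerate fibers.
The proof rests on a refinement of the semi-positivity theorem for
direct images of log pluricanonical divisors, obtained from Wronskians.
We also give a version for log canonical fibers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Our subject is the size of the moduli part $M$ in the canonical bundle
formula
$$K_X+B\sim_{\bQ}f^*(K_Y+B_Y+M).$$

For an elliptic surface, Kodaira's formula says that $12M$ is the
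divisor of poles of the $j$-function. Thus $M$ is nef, and each
degeneration to a non-klt curve adds a definite amount to its degree.

The first of these two facts is well understood in all dimensions.
Kawamata \cite{ka} proved nefness for klt fibers, and Fujino \cite{f}
extended it to lc fibers by means of his semi-positivity theorem for
$f_*\omega_{X/Y}(D)$. The semi-ampleness conjecture, which is recalled
in \cite{f}, was proved by Bakker, Filipazzi, Mauri, and Tsimerman
\cite{bfmt}. Recently the denominators of $M$ were bounded
(\cite{oa2}, \cite{hls}).

We extend the second fact to all dimensions, with a uniform constant.
For principally polarized abelian varieties, it follows from
Shepherd-Barron's description of the nef cone of the perfect cone
compactification \cite{sb}. For Calabi--Yau manifolds, the BCOV
invariant relates $\deg M$ to the singular fibers, but the relation
involves the Euler number of the fiber \cite{efm}. In general one
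cannot argue on a fixed moduli space. Calabi--Yau manifolds are not
known to be bounded, and $\epsilon$-lc log Calabi--Yau pairs are
unbounded.

\subsection{Main Results}\label{subsec1.1}

The ground field is $\mathbb C$ unless we say otherwise.

\begin{say}
Let $f:(X,B)\to Y$ be an lc-trivial fibration with klt general fiber,
and $P$ a prime divisor on $Y$. We regard $f$ as degenerate along $P$
if the log canonical threshold of $f^*P$ over the generic point of $P$
is computed by more than one divisor. Equivalently, the essential
skeleton at $P$ (see \cite{nx}) is not a point. The {\em degeneration
divisor} $D_f$ is supported on these $P$. The coefficient of $P$ is one
if two such divisors have multiplicity one, as happens for a
semi-stable degeneration. See Definition \ref{degdiv} for the general
case. Section \ref{sec4} contains our main theorem.

\begin{theorem}[{cf.~Theorem \ref{main}}]
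For every $d\geq 1$ and $\epsilon>0$ there is $c=c(d,\epsilon)>0$ with
the following property. Let $f:(X,B)\to Y$ be an lc-trivial fibration
between projective varieties, with $Y$ non-singular. Assume that the
general fiber is an $\epsilon$-lc pair of dimension $d$ with effective
boundary. Then
$$M-cD_f$$
is pseudo-effective. In particular, $\deg M\geq c\deg D_f$ if $Y$ is a
curve.
\end{theorem}

The coefficients of $B$ are arbitrary rational numbers, and the theorem
also holds for generalized pairs. The dependence on $\epsilon$ cannot
be removed (Example \ref{example}).
\end{say}

\begin{say}
Section \ref{sec2} supplies the positivity. It concerns fibers of log
general type. We write $\tau$ for the supremum of the multiplicities,
at a very general point, of the members of a $\bQ$-linear system.

\begin{theorem}[{cf.~Theorem \ref{core}}]
Let $(X,\Delta)\to Z$ be a prepared pair over a curve {\em(}see
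{\em\ref{prepared})} and $L:=K^{\log}_{X/Z}+\Delta$. Assume that
$\vol(L)\geq\theta$ and $\tau(L)\leq 1/\theta$ on the generic fiber.
Choose two components $E_P$, $E'_P$ of multiplicity one in each of
finitely many fibers. Then $L-\sum(c_PE_P+c'_PE'_P)$ is
pseudo-effective for some $c_P,c'_P\geq 0$ such that every $c_P+c'_P$
is at least a positive constant depending only on $\dim X$ and
$\theta$.
\end{theorem}

To apply it to a Calabi--Yau fibration, we take an ample class and a
member $G$ whose vertical part is almost as large as possible. We build
$\Delta$ from the horizontal part of $G$. If there were too many
degenerate fibers, then the theorem would produce a member with a still
larger vertical part.
\end{say}

\begin{say}
We have no uniform control of the singularities of $G$. In Section
\ref{sec3}, we show that a suitable truncation of $G$ nevertheless
satisfies both numerical conditions, provided that the generic fiber is
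a Calabi--Yau variety without fibrations. Section \ref{sec4} reduces
the main theorem to this case and to the Fano case.
\end{say}

\begin{say}
In Section \ref{sec5}, we translate the theorem for semi-stable
families and extend it to log canonical fibers. For these, the constant
depends only on the coefficients and on the dimension of a minimal lc
center of the general fiber.
\end{say}

\begin{say}
We use two results from 2026 preprints: the existence of good minimal
models and the bound for the denominators of $M$ (Theorem \ref{recent}).
They enter only in Step \ref{st-cy} of the proof of Proposition
\ref{induction}. They are not needed when the fiber is rationally
connected, or primitive in the sense of Definition \ref{primitive}.

Our theorem does not recover all of Kodaira's formula: a fiber of type
$I_k$ with $k\geq 2$ is counted once, not $k$ times. Nor do we prove
the effective semi-ampleness conjecture of \cite{ps}.
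\end{say}

\begin{say}
Several ideas are borrowed. Determinants of jets are used in the recent
work on non-vanishing \cite{hjl} and on Calabi--Yau varieties
\cite{xu}. Lemma \ref{schwarz} is an estimate for an interpolation
determinant in the style of \cite{la}. The slope estimate in subsection
\ref{subsec2.3} follows the foliation method of \cite{cp}. Lemma
\ref{balanced} adapts the arguments of \cite{ekl} and \cite{hk}, and is
close to \cite[Proposition 5.5]{hjl} and \cite[Lemma 3.2]{hls}. The use
of a divisor with a large vertical part as a boundary in the
semi-positivity theorem appears in \cite{cop}.
\end{say}

\subsection{Preliminaries}\label{subsec1.2}

\begin{say}[{\bf Notation and Convention}]
Divisors have rational coefficients. We write $D^h$ and $D^v$ for the
horizontal and vertical parts of $D$, and $D_+$ for its positive part.
The notation $D\preceq D'$ means that $D'-D$ is pseudo-effective. A
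{\em model} is a normal projective birational model. The generic fiber
of $X\to Z$ is denoted by $X_\eta$.

For a big divisor $L$ on a $d$-dimensional projective variety, we put
$$\tau(L):=\sup\{\mult_xD\ |\ 0\leq D\sim_{\bQ}L\},$$
where $x$ is a geometric generic point. The function $\tau$ is
homogeneous and concave, and $\tau(L)^d\geq\vol(L)$.
\end{say}

\begin{defn}[$\epsilon$-trivial fibrations]\label{triv}
Let $0<\epsilon\leq 1$. An {\em $\epsilon$-trivial fibration}
$f:(X,B+\bN)\to Y$ consists of a contraction $f$ between normal
projective varieties and a generalized sub-pair with b-nef part $\bN$
(see \cite{bz}), such that
\begin{itemize}
\item[(i)] $K_X+B+\bN_X\sim_{\bQ}f^*A$ for a $\bQ$-Cartier divisor $A$;
\item[(ii)] over a non-empty open subset of $Y$, the divisor $B$ is
effective and all generalized log discrepancies $a(E)$ are at least
$\epsilon$.
\end{itemize}
\end{defn}

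\begin{defn}[Degeneration divisor]\label{degdiv}
Let $P$ be a prime divisor on a non-singular model $T$ over $Y$. For a
prime divisor $E$ over $X$ that dominates $P$, let $m(E)$ be its
multiplicity in the pull-back of $P$. We put
$$t_P:=\min_E a(E)/m(E),$$
and we call $E$ {\em essential} if it attains the minimum. The
discriminant and the moduli part are defined by
$$B_T:=\sum(1-t_P)P,\qquad M_T:=A|_T-K_T-B_T.$$
If there are at least two essential divisors over $P$, let $m_P$ be the
smallest value of $\operatorname{lcm}(m(E),m(E'))$ for essential
$E\ne E'$. The {\em degeneration divisor} on $T$ is
$$D_f:=\sum\frac{1}{m_P}P,$$
where the sum runs over these $P$. It is finite by (ii).
\end{defn}

\begin{say}\label{cbf}
By \cite[Theorem 1.4]{fi}, the divisors $M_T$ form a b-nef b-Cartier
b-divisor $\mathbf M$. Hence $(Y,B_Y+\mathbf M)$ is a generalized
sub-pair, and the log discrepancy of $P$ is $t_P$. All these data are
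unchanged if we replace $X$ by a crepant model. The moduli part
commutes with finite base change of curves (cf.~\cite{am}).
\end{say}

The next lemma lets us test pseudo-effectivity on curves that meet a
given divisor transversally at general points.

\begin{lem}\label{curves}
Let $G$ be a divisor and $D$ an effective divisor on a non-singular
projective variety $T$. Assume that
$$G\cdot C\geq \widetilde D\cdot C$$
whenever $C$ is a very general complete intersection curve of a big
free linear system on a non-singular model over $T$. Here
$\widetilde D$ is the strict transform. Then $G-D$ is pseudo-effective.
\end{lem}
\begin{proof}
Let $n:=\dim T$, let $A$ be big, and let $C_m$ be such a curve for the
moving part of $|mA|$. The classes of $C_m/m^{n-1}$ on $T$ converge to
the positive product $\langle A^{n-1}\rangle$. Let $P$ be a prime
divisor. By \cite[Theorems B and C]{bfj}, the number
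$\langle A^{n-1}\rangle\cdot P$ is the restricted volume of $A$ on $P$,
and it is zero if $P$ lies in the augmented base locus of $A$.
Otherwise it is the limit of $\widetilde P\cdot C_m/m^{n-1}$ by
\cite[Theorem 2.13]{elmnp}. Thus
$\langle A^{n-1}\rangle\cdot(G-D)\geq 0$ for every big $A$. By
\cite[Theorem A]{bfj}, the function $\vol(A+u(G-D))$ is non-decreasing
in $u\geq 0$. So $A+u(G-D)$ is big for all $u\geq 0$.
\end{proof}

We use the semi-positivity theorem in the following form.

\begin{thm}[{\cite[Theorem 1.1]{f2}}]\label{semipos}
Let $f:X\to Z$ be a contraction onto a non-singular projective curve
and $(X,\Delta)$ an lc pair. Then $f_*\cO_X(k(K_{X/Z}+\Delta))$ is
semi-positive for every $k>0$ such that $k(K_X+\Delta)$ is Cartier.
\end{thm}

\begin{say}[{\bf Prepared pairs}]\label{prepared}
Let $f:X\to Z$ be a contraction from a non-singular projective variety
onto a curve. We call $(X,\Delta)$ {\em prepared} if $\Delta$ is
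horizontal, its coefficients lie in $[0,1)$, and $\Delta+f^*P$ has
simple normal crossing support for every $P\in Z$. We put
$$K^{\log}_{X/Z}:=K_{X/Z}-\sum_P\bigl(f^*P-(f^*P)_\red\bigr),\qquad
L:=K^{\log}_{X/Z}+\Delta.$$
Take a semi-stable reduction $f':(X',\Delta')\to Z'$ whose generic
fiber is the base change of $(X_\eta,\Delta_\eta)$, with $\Delta'$
horizontal \cite{kkms}. Let $\pi:X'\to X$ be the induced morphism and
$L':=K_{X'/Z'}+\Delta'$. By the logarithmic ramification formula,
$L'-\pi^*L$ is effective and $\pi$-exceptional. Therefore
$\pi_*L'=(\deg\pi)L$. By Theorem \ref{semipos}, $L'$ and $L$ are
pseudo-effective if $\kappa(L_\eta)\geq 0$.

Let $t$ be a local parameter at $P$, let $P'\in Z'$ lie over $P$, and
let $kL$ be Cartier. Multiplication by $t$ sends the normalization of
$\cO_X[u]/(u^e-t)$ into this ring. Hence
\begin{equation}\label{lattice}
t\cdot\bigl(f'_*\cO_{X'}(kL')\bigr)_{P'}\subset
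\bigl(f_*\cO_X(kL)\bigr)_P\otimes\cO_{Z',P'}.
\end{equation}
\end{say}

We end with the boundedness results that we need.

\begin{thm}\label{bounded}
Fix $d$ and $\epsilon>0$.
\begin{itemize}
\item[(i)] {\em(\cite[Theorem 1.3]{hmx})} There is $v_d\in(0,1]$ such
that $\vol(K_V+S)\geq v_d$ for every projective log smooth pair $(V,S)$
of positive dimension at most $d$, with $S$ reduced and $K_V+S$ big.
\item[(ii)] {\em(\cite[Theorems 1.1 and 1.8]{bi1})} The $\epsilon$-lc
Fano varieties $V$ of dimension $d$ are bounded. There is $u\in(0,1)$
such that $(V,B_1+uB_2)$ is klt whenever $(V,B_1)$ is $\epsilon$-lc,
$B_2\geq 0$ is $\bQ$-Cartier, and each $-2K_V-B_i$ is ample.
\item[(iii)] {\em(\cite[Theorem 1.1]{bi2})} There is $\epsilon'>0$ such
that the generalized pair induced on $T$ is $\epsilon'$-lc whenever
$(V,B)$ is $\epsilon$-lc and $V\to T$ is a contraction of relative
dimension at most $d$, with $K_V+B\sim_{\bQ,T}0$ and $-K_V$ big over
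$T$.
\end{itemize}
\end{thm}

\begin{thm}\label{recent}
\begin{itemize}
\item[(i)] {\em(\cite{oa1}, \cite[Theorem 1.1]{hjl})} An lc pair that
is projective over a quasi-projective variety, and whose log canonical
divisor is relatively pseudo-effective, has a relative good minimal
model.
\item[(ii)] {\em(\cite[Theorem 1.7 (i)]{hls}; see also \cite{oa2})}
Let $V\to T$ be a contraction with $V$ klt and $K_V\sim_{\bQ,T}0$. The
moduli part $\mathbf M$ can be chosen so that $p\mathbf M$ is
b-Cartier, where $p>0$ depends only on $\dim V$.
\end{itemize}
\end{thm}

\section{Wronskians and semi-positivity}\label{sec2}

\subsection{A quantitative semi-positivity theorem}\label{subsec2.1}

This section is devoted to the following theorem.

\begin{thm}\label{core}
For every $d\geq 1$ and $\theta\in(0,1]$ there is
$c_0=c_0(d,\theta)>0$ with the following property. Let
$f:(X,\Delta)\to Z$ be prepared of relative dimension $d$, and let
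$L:=K^{\log}_{X/Z}+\Delta$. Assume that
$$\vol(L_\eta)\geq\theta,\qquad \tau(L_\eta)\leq 1/\theta.$$
Let $\Sigma\subset Z$ be finite. For $P\in\Sigma$, let $E_P\ne E'_P$ be
components of multiplicity one of $f^*P$. Then there are rational
numbers $c_P,c'_P\geq 0$ with $c_P+c'_P\geq c_0$ such that
$$L-\sum_{P\in\Sigma}(c_PE_P+c'_PE'_P)$$
is pseudo-effective.
\end{thm}

\begin{say}\label{numbers}
Throughout the proof, $k$ is sufficiently large and divisible. We put
$$v:=\vol(L_\eta),\qquad V_k:=H^0(X_\eta,kL_\eta),\qquad r:=\dim V_k,$$
$$m:=\lfloor k/\theta\rfloor,\quad
j:=\Bigl\lfloor\frac{\theta^dk}{2d}\Bigr\rfloor,\quad
q:=\binom{j+d}{d},\quad s:=\binom{j+d}{d+1}=\frac{jq}{d+1}.$$
We also fix the constants
$$b:=\lceil 3d(d+1)/\theta^d\rceil,\qquad \beta:=\frac{1}{16d(b+1)}.$$
Then $kq\leq bs$. Let $J^i(kL)$ be the sheaf of relative $i$-jets on
the smooth locus of $f$. It has a filtration with graded pieces
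$S^l\Omega_{X/Z}\otimes\cO(kL)$, $0\leq l\leq i$.
\end{say}

\begin{lem}\label{jets}
At the generic point of $X$, the map $V_k\otimes\cO\to J^m(kL)$ is
injective and the map $V_k\otimes\cO\to J^j(kL)$ is surjective.
\end{lem}
\begin{proof}
The first statement follows from $\tau(L_\eta)\leq 1/\theta$. Let
$G_l\subset S^l\Omega_{X/Z}$ be the space of leading terms of the
kernel of the $(l-1)$-jet map. Then $\sum_{l\leq m}\dim G_l=r$.
Differentiating the coefficients of an element of that kernel shows
that all partial derivatives of elements of $G_l$ lie in $G_{l-1}$.
So it suffices to show that $G_j=S^j\Omega_{X/Z}$.

If not, some non-zero homogeneous operator of order $j$ with constant
coefficients kills $G_j$, and hence every $G_l$. This operator maps the
polynomials of degree at most $m$ onto those of degree at most $m-j$.
Therefore
$$r\leq\binom{m+d}{d}-\binom{m-j+d}{d}\leq j\binom{m+d-1}{d-1}.$$
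The right hand side is asymptotic to $\theta k^d/(2\cdot d!)$, while
$r$ is asymptotic to $vk^d/d!$. This is a contradiction.
\end{proof}

\begin{say}[{\bf Two Wronskians}]
Taking exterior powers, we obtain non-zero maps
\begin{align*}
W_1&:\textstyle\bigwedge^rV_k\longrightarrow
H^0(X_\eta,\bigwedge^rJ^m(kL)),\\
W_2&:\textstyle\bigwedge^qV_k\longrightarrow
H^0(X_\eta,qkL+sK_{X/Z}).
\end{align*}
In local coordinates, $W_2(u_1,\dots,u_q)$ is the determinant of the
relative derivatives of order at most $j$ of the $u_i$.
\end{say}

\subsection{Vanishing along a reducible fiber}\label{subsec2.2}

We fix $P\in\Sigma$ and a local parameter $t$ at $P$. We put $E:=E_P$,
$E':=E'_P$, $F:=f^*P$, and $\Lambda:=(f_*\cO_X(kL))_P\subset V_k$.
Let $w_i$ (resp.~$w'_i$) be the smallest order along $E$ (resp.~$E'$)
of the values of $W_i$ on elements of $\Lambda$. These numbers are
non-negative, since $f$ is smooth at the generic points of $E$ and
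$E'$.

\begin{prop}\label{local}
For all sufficiently large and divisible $k$, we have
$$w_1+w'_1\geq\beta kr/3\qquad\text{or}\qquad w_2+w'_2\geq s/4.$$
\end{prop}

The second alternative comes from the behavior of $W_2$ at a node.

\begin{lem}\label{schwarz}
Consider the germ $t=xy$ on $(\mathbb C^{d+1},0)$ with coordinates
$x,y,z_1,\dots,z_{d-1}$. For holomorphic functions $u_1,\dots,u_q$, the
section $W_2(u_1,\dots,u_q)$ of the $s$-th power of the relative
canonical bundle has multiplicity at least $s/2$ along $\{x=y=0\}$.
\end{lem}
\begin{proof}
The relative canonical bundle is generated by $(dx/x)\wedge dz$. Put
$\partial:=x\partial_x-y\partial_y$. Up to a constant factor, the
coefficient of $W_2$ is the determinant with rows
$(\partial^a\partial_z^Iu_i)_i$, where $a+|I|\leq j$.

Put $e_n:=x^n$ for $n\geq 0$ and $e_n:=y^{-n}$ for $n<0$. Expand
$u_i=\sum_ng_{i,n}(t,z)e_n$. The row with index $(a,I)$ is
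$$\sum_nn^ae_nR_{I,n},\qquad R_{I,n}:=(\partial_z^Ig_{i,n})_i.$$
For fixed $I$ there are $p_I:=j-|I|+1$ rows. In a non-zero term of the
multilinear expansion, these rows use distinct integers $n$. The sum of
the absolute values of $p$ distinct integers is at least $p(p-1)/4$.
So the multiplicity is at least $\sum_Ip_I(p_I-1)/4=s/2$.
\end{proof}

\begin{proof}[Proof of {\em Proposition \ref{local}}]
For rational $\lambda,\lambda'\in[0,\beta]$, we put
$$\Lambda(\lambda,\lambda'):=\{u\in\Lambda\ |\ \ord_Eu\geq\lambda k,\
\ord_{E'}u\geq\lambda'k\}.$$
This lattice contains $t^{\beta k}\Lambda$.

\setcounter{step}{0}
\begin{step}[A volume function]
Fix a small rational $\xi>0$ and a divisor $A$ on $Z$ with
$\deg(K_Z+A)>0$. We put
$$D(\lambda,\lambda'):=K_X+\Delta+(F_\red-\xi F-\lambda E-\lambda'E')
+f^*A.$$
The boundary here is klt, and every component of $F$ has coefficient
greater than $5/6$. Near $P$, the sheaf $f_*\cO(kD(\lambda,\lambda'))$
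is identified with $\Lambda(\lambda,\lambda')$. By Theorem
\ref{semipos}, this sheaf has no $H^1$ for large $k$, and
$D(\lambda,\lambda')$ is big. So the function
$\phi:=\vol D(\lambda,\lambda')$ satisfies
\begin{equation}\label{length}
\phi(0,0)-\phi(\lambda,\lambda')=(d+1)v\lim_{k\to\infty}
\frac{\operatorname{length}\Lambda/\Lambda(\lambda,\lambda')}{kr}.
\end{equation}
\end{step}

\begin{step}[The first alternative]
The lattice $t^{-\beta k}\Lambda(\beta,0)$ contains $\Lambda$, say with
colength $\ell_k$. Its elements are regular at the generic point of
$E$. Hence $w_1\geq\ell_k$. By (\ref{length}), the limit
$S:=\lim\ell_k/(kr)$ exists and
$$\phi(0,0)-\phi(\beta,0)=(d+1)v(\beta-S).$$
We define $S'$ in the same way from $E'$. If $S+S'\geq\beta/2$, then
the first alternative holds.

From now on we assume $S+S'<\beta/2$. Since
$\phi(0,0)-\phi(\beta,\beta)\leq(d+1)v\beta$, we obtain
\begin{equation}\label{second}
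\phi(\beta,\beta)-\phi(\beta,0)-\phi(0,\beta)+\phi(0,0)>(d+1)v\beta/2.
\end{equation}
\end{step}

\begin{step}[A model with a large double locus]
By \cite[Corollary 1.1.5]{bchm}, the square $[0,\beta]^2$ is divided
into finitely many polygons, on whose interiors the ample model of
$D(\lambda,\lambda')$ is constant. The corollary applies because
$D(\beta,\beta)$ is big, so that we can insert an ample part into the
boundary.

Let $X\dashrightarrow X^\dagger$ be the ample model for one open
polygon, and let $N$ be the image of $D(\lambda,\lambda')$. We keep the
letters $E$, $E'$, $F$ for their images. Since $(\lambda,\lambda')$
varies in an open set, $E$ and $E'$ are $\bQ$-Cartier on $X^\dagger$.
We have $\phi=N^{d+1}$, and so
$$\frac{\partial^2\phi}{\partial\lambda\,\partial\lambda'}
=(d+1)d\,(E\cdot E'\cdot N^{d-1}).$$
The function $\phi$ is piecewise polynomial, and it is $C^1$ by
\cite{bfj}. Hence the left hand side of (\ref{second}) is the integral
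of this mixed derivative over the square. We can therefore fix a
rational point $(\lambda,\lambda')$ in an open polygon such that
\begin{equation}\label{double}
E\cdot E'\cdot N^{d-1}>\frac{v}{2d\beta}.
\end{equation}

Let $\Gamma$ be a component of $E\cap E'$ on $X^\dagger$. It has
codimension two. Since $X^\dagger$ is klt, its germ at a general point
of $\Gamma$ has a non-singular finite cover that is \'etale in
codimension one. Let $n_\Gamma$ be the degree of this cover. The reduced
fiber on the cover has at least two branches, and its log canonical
threshold is greater than $5/6$. A singular plane curve germ with such
a threshold is a node. Thus there are coordinates on the cover such
that $t=xy$, and $E$, $E'$ pull back to $\{x=0\}$, $\{y=0\}$.
In particular, $E\cdot E'=\sum_\Gamma\Gamma/n_\Gamma$.
\end{step}

\begin{step}[The second alternative]
Choose $u_1,\dots,u_q\in\Lambda$ that attain both $w_2$ and $w'_2$;
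a general choice does so. The elements $t^{\beta k}u_i$ lie in
$\Lambda(\lambda,\lambda')$, so they are sections of $kN$ near the
fiber over $P$. Their Wronskian $W$ is a rational section of
$qkN+sK_{X^\dagger/Z}$. Its orders along $E$ and $E'$ are
$$e=w_2+(\beta-\lambda)kq,\qquad e'=w'_2+(\beta-\lambda')kq.$$
The horizontal part $H$ of $\xdiv W$ is effective. By Lemma
\ref{schwarz}, on each of the above covers, $H$ has multiplicity at
least $s/2-e-e'$ along $\{x=y=0\}$. Hence we have the inequality of
cycles
$$H\cdot F\geq(s-2e-2e')\,E\cdot E'.$$
On a general fiber of $X^\dagger$, the divisor $N$ is ample of volume
$v$, and $N-K_{X^\dagger}$ is effective. Thus
$$H\cdot F\cdot N^{d-1}\leq(kq+s)v\leq(b+1)sv.$$
With (\ref{double}), this gives $s-2e-2e'\leq 2d\beta(b+1)s=s/8$.
Therefore
$$w_2+w'_2\geq e+e'-2\beta kq\geq\frac{7s}{16}-\frac s8\geq\frac s4.$$
\end{step}
This proves the proposition.
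\end{proof}

\subsection{Proof of Theorem \ref{core}}\label{subsec2.3}

We work on the semi-stable reduction $f':X'\to Z'$ of \ref{prepared}.
The morphism $f'$ is smooth in codimension one, and
$\mathcal E:=f'_*\cO(kL')$ is semi-positive. We may ignore subsets of
codimension two when we construct maps between reflexive sheaves.

\setcounter{step}{0}
\begin{step}[Zeros of the Wronskians]
Let $P'$ lie over $P\in\Sigma$ with ramification index $e_{P'}$. Over
$P'$ there is one prime divisor above $E_P$, and it is birational to
$E_P$. By (\ref{lattice}), the values of $W_1$ on $\mathcal E$ vanish
along it to order at least $e_{P'}\max\{w_1-r,0\}$. Those of $W_2$
vanish to order at least $e_{P'}\max\{w_2-q,0\}$. The same holds for
$E'_P$. Let $R_1$ and $R_2$ be the effective divisors on $X'$ with
these coefficients.

The map $W_2$ is a non-zero homomorphism from the semi-positive bundle
${f'}^*\bigwedge^q\mathcal E$ to $\cO(qkL'+sK_{X'/Z'}-R_2)$. Hence
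\begin{equation}\label{r2}
R_2\preceq(b+1)sL'.
\end{equation}
\end{step}

\begin{step}[Slopes of the relative cotangent sheaf]
Let $\gamma$ be a movable curve class on $X'$. We take slopes with
respect to $\gamma$. The maximal slope $\mu_{\max}$ is additive for
tensor products \cite{gkp}. Note that $L'\cdot\gamma\geq 0$.

Let $\mathcal G\subset T_{X'/Z'}$ be the maximal destabilizing
subsheaf, and let $g$ be its rank. Assume $\mu(\mathcal G)>0$. The
bracket $\bigwedge^2\mathcal G\to T_{X'/Z'}/\mathcal G$ vanishes by a
comparison of slopes, so $\mathcal G$ is a foliation. The sheaf of
$j$-jets of $kL'$ along $\mathcal G$ is a quotient of $J^j(kL')$. By
Lemma \ref{jets}, it is generically a quotient of ${f'}^*\mathcal E$.
So its first Chern class
$$\binom{j+g}{g}\Bigl(kL'-\frac{j}{g+1}c_1(\mathcal G)\Bigr)$$
is pseudo-effective. In all cases we conclude that
$\mu_{\max}(T_{X'/Z'})\leq(2k/j)L'\cdot\gamma$. Since
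$c_1(\Omega_{X'/Z'})\cdot\gamma\leq L'\cdot\gamma$, it follows that
$$\mu_{\max}(\Omega_{X'/Z'})\leq(1+2dk/j)L'\cdot\gamma
\leq(1+2b)L'\cdot\gamma.$$
\end{step}

\begin{step}[Conclusion]
The sheaf $\bigwedge^rJ^m(kL')$ has a filtration whose graded pieces
embed in sheaves $\Omega_{X'/Z'}^{\otimes n}\otimes\cO(rkL')$ with
$n\leq rm$. So $W_1$ gives a non-zero map from
${f'}^*\det\mathcal E\otimes\cO(R_1)$ to one of these sheaves. Since
$\deg\mathcal E\geq 0$, the previous step and \cite{bdpp} give
\begin{equation}\label{r1}
R_1\preceq\Bigl(1+\frac{1+2b}{\theta}\Bigr)krL'.
\end{equation}
Divide (\ref{r1}) by $kr$ and (\ref{r2}) by $s$, add them, and push
forward to $X$. We find that
$$\frac{1}{\deg\pi}\,\pi_*\Bigl(\frac{R_1}{kr}+\frac{R_2}{s}\Bigr)
\preceq\Bigl(b+2+\frac{1+2b}{\theta}\Bigr)L.$$
By Proposition \ref{local}, for large $k$ the coefficients of $E_P$ and
$E'_P$ on the left add up to at least $\beta/4$, for every
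$P\in\Sigma$. This proves Theorem \ref{core}.\qed
\end{step}

\section{Boundaries on primitive Calabi--Yau varieties}\label{sec3}

In this section, varieties are projective and geometrically integral
over the function field $K$ of a complex curve.

\subsection{Truncation theorem}\label{subsec3.1}

\begin{defn}\label{primitive}
A $\bQ$-factorial terminal variety $V$ over $K$ with $K_V\sim_{\bQ}0$
is {\em primitive} if every effective divisor on $V$ of positive Iitaka
dimension is big.
\end{defn}

\begin{thm}\label{truncation}
There is $\theta=\theta(d)\in(0,1]$ with the following property. Let
$V$ be primitive of dimension $d$ and $H$ an ample divisor on $V$. Then
there is a rational number $u_0>0$ such that, for every effective
$D\sim_{\bQ}H$ and every log resolution $p:U\to V$ of $(V,D)$, there is
a divisor $\Delta$ on $U$ with coefficients in $[0,1)$ satisfying
$$p_*\Delta\leq u_0D,\qquad\vol(K_U+\Delta)\geq\theta,\qquad
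\tau(K_U+\Delta)\leq 1.$$
\end{thm}

The number $u_0$ depends on $(V,H)$, but not on $D$. It will cancel in
the application. We begin with a lower bound for the volume.

\begin{lem}\label{uniform}
For rational $u>0$, put
$$\Delta_u:=p^{-1}_*\min\{uD,D_\red\}+\Exc(p).$$
There is $u_0$, depending only on $(V,H)$, such that
$\vol(K_U+\Delta_{u_0})\geq v_d$.
\end{lem}
\begin{proof}
Choose a rational $\alpha>0$ such that $(V,\alpha D)$ is lc for all
effective $D\sim_{\bQ}H$. Let $u\geq\alpha$ and $N:=K_U+\Delta_u$. Then
$\alpha p^*H\preceq N$. We may assume $\vol(N)\leq 1$.

Let $kA$ be the moving part of $|kN|$ on a model where it is free. Then
$$d\alpha^{d-1}A\cdot H^{d-1}\leq(A+\alpha H)^d\leq\vol(2N)\leq 2^d.$$
Let $N=P_\sigma+N_\sigma$ be the divisorial Zariski decomposition.
Letting $k\to\infty$, we see that $p_*P_\sigma$ lies in a bounded set
of numerical classes that depends only on $(V,H)$. Thus
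$uH-p_*P_\sigma$ is ample for $u=u_0$, where $u_0$ depends only on
$(V,H)$. This class is represented by the effective divisor
$$\bigl(uD-\min\{uD,D_\red\}\bigr)+p_*N_\sigma.$$
So its support $S$ is big. Since $K_U$ is $\bQ$-linearly equivalent to
an effective exceptional divisor, $S\subset\Supp D$ and
$K_U+p_*^{-1}S+\Exc(p)$ is big.

Every component of $p_*^{-1}S$ either has coefficient one in $\Delta_u$
or lies in $\Supp N_\sigma$. Adding an effective divisor supported on
$\Supp N_\sigma$ does not change the volume of $N$
\cite[Theorem B]{fkl}. Therefore
$$\vol(N)\geq\vol(K_U+p_*^{-1}S+\Exc(p))\geq v_d$$
by Theorem \ref{bounded} (i).
\end{proof}

Primitivity is used only in the next lemma, which we prove in
subsection \ref{subsec3.2}.

\begin{lem}\label{balanced}
For every $\rho\in(0,1]$ there is $\theta=\theta(d,\rho)>0$ with the
following property. Let $(U,\Delta)$ be a klt pair such that $U$ is
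birational to a primitive variety of dimension $d$. If $K_U+\Delta$ is
big and $\tau(K_U+\Delta)\geq\rho$, then $\vol(K_U+\Delta)\geq\theta$.
\end{lem}

\begin{proof}[Proof of {\em Theorem \ref{truncation}}]
For $0<a\leq 1$, the divisor $K_U+a\Delta_{u_0}$ is big. The function
$a\mapsto\tau(K_U+a\Delta_{u_0})$ is concave, and so continuous on
$(0,1)$. It is at most $au_0\tau(H)$. By Lemma \ref{uniform} and the
continuity of the volume, it exceeds $v_d/2$ for $a$ close to one.
Hence it takes a value in $[v_d/4,1]$ at some rational $a\in(0,1)$.
Put $\Delta:=a\Delta_{u_0}$ and apply Lemma \ref{balanced}.
\end{proof}

\subsection{Multiplicities and volumes}\label{subsec3.2}

\begin{proof}[Proof of {\em Lemma \ref{balanced}}]
We replace $(U,\Delta)$ by its log canonical model, so that
$N:=K_U+\Delta$ is ample. Points and subvarieties are taken over a
universal domain containing $K$. Let $x$ be a generic point of $U$ over
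$K$. Fix a rational number $\delta$ with
$\rho/(4d^2)\leq\delta\leq\rho/(3d^2)$.

\setcounter{step}{0}
\begin{step}[A subvariety that is not of general type]
For $1\leq i\leq d+1$, let $B_i$ be the intersection of the supports of
all effective $D\sim_{\bQ}N$ with $\mult_xD>i\delta$. These are proper
closed subsets containing $x$, and they increase with $i$. Choose
nested irreducible components through $x$. Two consecutive ones
coincide. So, for some $i\leq d$, there is a common component $G\ni x$
of $B_i$ and $B_{i+1}$. The differentiation lemma
(\cite[Proposition 2.3]{ekl}, \cite[Lemma 2.18]{ai}) gives
\begin{equation}\label{diff}
\mult_GD\geq\mult_xD-i\delta
\end{equation}
for every effective $D\sim_{\bQ}N$.

Thus $G$ is cut out, near its generic point, by divisors
$D\sim_{\bQ}N$ with $\mult_GD\geq\delta$. Put $g:=\dim G$. B\'ezout's
inequality gives
$$\delta^{d-g}(N^g\cdot G)\leq N^d.$$
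If $g=0$, we are done. Let $g>0$. An average of general such divisors,
suitably scaled, gives $\Theta\sim_{\bQ}\lambda N$ with
$\lambda\leq d/\delta$ such that $(U,\Delta+\Theta)$ is lc at the
generic point of $G$ and has $G$ as an lc center. By subadjunction
(\cite{ka}, \cite[Theorem 1.2]{fh}), the divisor
$(1+\lambda)N-K_{G^\nu}$ on the normalization $G^\nu$ is
pseudo-effective. So a resolution $\widetilde G$ satisfies
$$\vol(K_{\widetilde G})\leq(1+d/\delta)^g\delta^{g-d}N^d.$$
If $G$ is of general type, then Theorem \ref{bounded} (i) gives the
required bound. We assume that $G$ is not of general type and derive a
contradiction.
\end{step}

\begin{step}[A rational fibration]
Let $\mathcal G_x$ be the union of the conjugates of $G$ over $K(x)$.
It spreads out to a flat family $\{\mathcal G_y\}$ over an open subset
$U_0\subset U$ defined over $K$. We call a subvariety $T$ meeting $U_0$
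{\em stable} if $\mathcal G_y\subset T$ for a generic point $y$ of $T$.
By flatness, this then holds for all $y\in T\cap U_0$.

We construct subvarieties $T_l\ni x$ defined over $\overline{K(x)}$,
starting from $T_0:=\{x\}$. Suppose that $T_l$ is not stable. Take a
generic point $y$ of $T_l$ and a component $G'\not\subset T_l$ of
$\mathcal G_y$. Let $T_{l+1}$ be the smallest subvariety defined over
$\overline{K(x)}$ that contains $G'$. The point $y$ specializes to $x$,
so it is generic in $U$ over $K$. Hence $y\in G'$, and (\ref{diff})
holds for $(y,G')$. It follows that $T_{l+1}\supsetneq T_l$ and
$$\mult_{T_{l+1}}D\geq\mult_{T_l}D-d\delta$$
for every effective $D\sim_{\bQ}N$ defined over $\overline{K(x)}$.

After at most $d$ steps we reach a stable subvariety $T_x$. There is a
$D$ with $\mult_xD>\rho/2>d^2\delta$, so $T_x\ne U$. By construction,
$T_x$ lies in every stable subvariety through $x$. Hence it is unique,
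and it is defined over $K(x)$. If $y$ is a generic point of $T_x$, then
$T_y\subset T_x$, and equality holds because the dimensions agree. So
the Chow point of $T_x$ defines a non-constant rational map over $K$
that contracts $T_x$. After Stein factorization, we obtain a rational
fibration with positive dimensional base whose fiber through $x$
contains $G$. This fiber has positive dimension. It is not of general
type, because $G$ passes through a generic point of it.
\end{step}

\begin{step}[Contradiction]
Let $V$ be the primitive model. Take a resolution $p:U'\to V$ on which
the fibration is a morphism, and let $A$ be the pull-back of an ample
divisor on the base. Then $p_*A$ has positive Iitaka dimension, so it
is big. Since $V$ is terminal, $K_{U'}$ is $\bQ$-linearly equivalent to
an effective divisor containing every exceptional divisor. Hence
$p^*p_*A\preceq A+nK_{U'}$ for $n\gg 0$. Restricting to the generic
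fiber, we find that it is of general type.
\end{step}
This contradiction proves the lemma.
\end{proof}

\section{A uniform positivity theorem}\label{sec4}

\subsection{Statement and reduction to curves}\label{subsec4.1}

\begin{thm}[Uniform positivity theorem]\label{main}
For every $d\geq 1$ and $\epsilon\in(0,1]$ there is $c>0$ with the
following property. Let $f:(X,B+\bN)\to Y$ be an $\epsilon$-trivial
fibration of relative dimension $d$. Then $M_T-cD_f$ is
pseudo-effective on every non-singular model $T$ over $Y$.
\end{thm}

We prove it by induction, together with a bound for the nef part.

\begin{prop}\label{induction}
There is a positive integer $C=C(d,\epsilon)$ with the following
properties. Let $f:(X,B+\bN)\to Z$ be an $\epsilon$-trivial fibration
of relative dimension $d$ over a curve. Put $h:=\deg M_Z$, and let
$\Sigma\subset Z$ be finite.
\begin{itemize}
\item[(A)] If there are two distinct essential divisors $E_P$, $E'_P$
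of multiplicity one over each $P\in\Sigma$, then $\#\Sigma\leq Ch$.
\item[(B)] For $P\in\Sigma$, let $E_P$ be an essential divisor of
multiplicity one over $P$ and $b_P\in\bQ_{\geq 0}$. Assume that
$\bN_{X'}-\sum b_PE_P$ is pseudo-effective on a non-singular model $X'$
that contains all $E_P$ and on which $\bN$ descends. Then
$\sum b_P\leq Ch$.
\end{itemize}
\end{prop}

The assumption in (B) persists on higher models.

\begin{lem}\label{higher}
Assume {\em Proposition \ref{induction}} for $(d,\epsilon)$. Let $f$ be
as in {\em Theorem \ref{main}}, and let $T$ be a non-singular model
over $Y$.
\begin{itemize}
\item[(A$'$)] The divisor $CM_T-D_f$ is pseudo-effective.
\item[(B$'$)] Let $E_i$ be essential divisors of multiplicity one over
distinct prime divisors $Q_i\subset T$. If $\bN_{X'}-\sum b_iE_i$ is
pseudo-effective as in {\em(B)}, then so is $CM_T-\sum b_iQ_i$.
\end{itemize}
\end{lem}
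\begin{proof}
First let $T$ be a curve. Take a finite cover with ramification index
$m_P$ at all points over each $P\in\Supp D_f$. By Abhyankar's lemma,
there are two essential divisors of multiplicity one over each of these
points. Applying (A) and dividing by the degree, we get
$\deg D_f\leq C\deg M_T$.

In general, we may assume that $\mathbf M$ descends on $T$, since both
conclusions are preserved by push-forward. Let $Z$ be a curve as in
Lemma \ref{curves}, on a model $T'$ over $T$. Take a log resolution
$X'$ that maps to $T'$ and contains the essential divisors in question.
The curve $Z$ meets all relevant divisors transversally at general
points. By Bertini's theorem and adjunction, $X'\times_{T'}Z\to Z$ is
crepant to an $\epsilon$-trivial fibration with discriminant
$B_{T'}|_Z$ and moduli part $M_{T'}|_Z$. Essential divisors restrict to
unions of essential divisors with the same multiplicities. A
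pseudo-effective divisor stays pseudo-effective, because $Z$ is very
general. So the statements over $Z$ give the inequalities required in
Lemma \ref{curves}.
\end{proof}

Thus Theorem \ref{main} follows from Proposition \ref{induction}, with
$c=1/C$.

\subsection{Primitive fibers and Fano fibers}\label{subsec4.2}

\begin{prop}\label{basic}
{\em Proposition \ref{induction}} holds in the following two cases.
\begin{itemize}
\item[(P)] $X_\eta$ is primitive and $B_\eta=0$.
\item[(F)] $-K_{X_\eta}$ is ample.
\end{itemize}
\end{prop}

\begin{say}\label{setup}
We fix an ample divisor $H$ on $X$. In case (F), we choose the model
$X$ so that $H_\eta\sim_{\bQ}-K_{X_\eta}$. For $P\notin\Sigma$ we
choose one essential divisor $E_P$ and put $E'_P:=E_P$. For (B), we put
$E'_P:=E_P$ for all $P$. For a $\bQ$-Cartier divisor $G$ on any model,
we define
$$\nu(G):=\frac12\sum_{P\in Z}\Bigl(\frac{\ord_{E_P}G}{m(E_P)}
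+\frac{\ord_{E'_P}G}{m(E'_P)}\Bigr).$$
The sum is finite, and $\nu(f^*A)=\deg A$ for a divisor $A$ on $Z$. We
put
$$\mu:=\sup\{\nu(G)\ |\ G\sim_{\bQ}H,\ G_\eta\geq 0\}.$$

Below, $p:U\to X$ denotes a sufficiently high log resolution. In
particular, it contains all $E_P$ and $E'_P$, and $\bN$ descends on it.
We define $B_U$ by crepant pull-back, and we also write $f$ for the map
$U\to Z$. The canonical bundle formula can be written as
\begin{equation}\label{formula}
K^{\log}_{U/Z}+B_U^h+\bN_U\sim_{\bQ}f^*M_Z+V_0.
\end{equation}
Here $V_0$ is vertical, and a component $E$ over $P$ has coefficient
$a(E)-t_Pm(E)$ in $V_0$. Hence $\nu(V_0)=0$.
\end{say}

\begin{lem}\label{slope}
The number $\mu$ is finite. Let $u\geq 0$ be rational, $V$ a vertical
divisor on $U$, and $R$ a horizontal $p$-exceptional divisor. If
$up^*H+R-V$ is pseudo-effective, then $\nu(V)\leq u\mu$.
\end{lem}
\begin{proof}
Fix $U$ and an ample divisor $A$ on it. For $G$ as in the definition of
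$\mu$, write $p^*G=G^h+G^v$, where $G^h\geq 0$. For every component $E$
of a fiber, we have
$$G^v\cdot E\cdot A^{d-1}\leq p^*H\cdot E\cdot A^{d-1}.$$
The sum of the left hand sides over a fiber, weighted by the
multiplicities, is zero. So these numbers are bounded. By Zariski's
lemma, $G^v$ is the sum of a pull-back from $Z$ and a divisor in a
bounded set. Since $G^v\cdot A^d\leq p^*H\cdot A^d$, the number
$\nu(G)$ is bounded above.

For rational $\delta>0$, the divisor $(u+\delta)p^*H+R-V$ is big. So
there is $G\sim_{\bQ}(u+\delta)H$ with $p^*G+R-V\geq 0$. Then
$G_\eta\geq 0$ and $\nu(V)\leq\nu(G)\leq(u+\delta)\mu$. Now let
$\delta\to 0$.
\end{proof}

\begin{proof}[Proof of {\em Proposition \ref{basic}}]
Let $\delta\in(0,1)$ be rational. The letter $R$ stands for various
horizontal $p$-exceptional divisors.

In case (F), the divisor $\bN_U+\delta p^*H$ is nef and big. So it is
$\bQ$-linearly equivalent to some $N_1\geq 0$ such that $(U,B_U+N_1)$
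is sub $\epsilon/2$-lc over the generic point of $Z$. We pull $N_1$
back whenever we replace $U$ by a higher model. On $X_\eta$, the
divisor $B_1:=B+p_*N_1$ satisfies
$B_1\sim_{\bQ}-(1+\delta)K_{X_\eta}$, and $(X_\eta,B_1)$ is
$\epsilon/2$-lc. In particular, $X_\eta$ is an $\epsilon/2$-lc Fano
variety. Let $u$ be a rational number as in Theorem \ref{bounded} (ii)
for $(d,\epsilon/2)$.

In case (P), let $u$ be the number $u_0$ of Theorem \ref{truncation}
for $(X_\eta,H_\eta)$. In both cases $u$ is independent of $\delta$.

\setcounter{step}{0}
\begin{step}[A boundary]
Choose $G\sim_{\bQ}H$ with $G_\eta\geq 0$ and $\nu(G)\geq\mu-\delta$.
Write $p^*G=G^h+G^v$. We claim that there is a prepared pair
$(U,\Delta)$ that satisfies the numerical assumptions of Theorem
\ref{core}, with $\theta$ depending only on $(d,\epsilon)$, and
\begin{equation}\label{upper}
K^{\log}_{U/Z}+\Delta\preceq f^*M_Z+V_0+uG^h+\delta p^*H+R.
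\end{equation}

In case (P), we take the closure of the boundary that Theorem
\ref{truncation} attaches to $D=G_\eta$. Then (\ref{upper}) follows
from (\ref{formula}), because $\bN_U$ is nef and $B_U^h$ is
exceptional.

In case (F), we take $\Delta:=(B_U^h+N_1^h+uG^h)_+$. Its coefficients
are less than one, since $(X_\eta,B_1+uG_\eta)$ is klt. The negative
part that we dropped is exceptional, so (\ref{upper}) holds. On the
generic fiber, $K_U+\Delta$ is $\bQ$-linearly equivalent to
$-(u+\delta)p^*K_{X_\eta}$ plus an effective exceptional divisor. The
numerical assumptions now follow from the boundedness of $X_\eta$.
\end{step}

\begin{step}[Proof of (A)]
By Theorem \ref{core}, there is a vertical divisor $V$ such that
$V\preceq K^{\log}_{U/Z}+\Delta$ and $\nu(V)\geq c_0\#\Sigma/2$. Since
$G^h\sim_{\bQ}p^*H-G^v$, it follows from (\ref{upper}) that
$$(u+\delta)p^*H+R-(V+uG^v-f^*M_Z-V_0)$$
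is pseudo-effective. Lemma \ref{slope} gives
$$\frac{c_0}{2}\#\Sigma+u(\mu-\delta)-h\leq(u+\delta)\mu.$$
The terms $u\mu$ cancel. Letting $\delta\to 0$, we obtain
$\#\Sigma\leq 2h/c_0$.
\end{step}

\begin{step}[Proof of (B)]
Put $V:=\sum b_PE_P$, so that $V\preceq\bN_U$ and $\nu(V)=\sum b_P$.

In case (P), the divisor $K^{\log}_{U/Z}$ is pseudo-effective by
\ref{prepared}. So $V\preceq f^*M_Z+V_0+R$ by (\ref{formula}), and
Lemma \ref{slope} gives $\nu(V)\leq h$.

In case (F), choose an effective
$N_2\sim_{\bQ}\bN_U+\delta p^*H-V$. Pull back $N_2$ and $V$ to a higher
log resolution, and put
$$\Delta:=\bigl(B_U^h+(1-u)N_1^h+uN_2^h\bigr)_+.$$
On $X_\eta$, the divisor $B_2:=B+p_*N_2$ satisfies
$B_2\sim_{\bQ}-(1+\delta)K_{X_\eta}$. Hence $(X_\eta,(1-u)B_1+uB_2)$ is
klt, and $(U,\Delta)$ is prepared. Since $K_U+\Delta$ is big on the
generic fiber, \ref{prepared} and (\ref{formula}) give
$$0\preceq K^{\log}_{U/Z}+\Delta\preceq f^*M_Z+V_0+\delta p^*H+R-uV.$$
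By Lemma \ref{slope}, $u\nu(V)\leq h+\delta\mu$. Letting $\delta\to 0$,
we obtain $\nu(V)\leq h/u$.
\end{step}
All the resulting constants depend only on $(d,\epsilon)$.
\end{proof}

\subsection{The general case}\label{subsec4.3}

\begin{proof}[Proof of {\em Proposition \ref{induction}}]
We use induction on $d$, for all $\epsilon$ at once. We modify $X$ over
a non-empty affine open subset $Z_0\subset Z$, which we shrink freely.
We then compactify and define the boundary crepantly. This changes
neither the assumptions nor $h$.

After extracting all divisors with $a(E)\leq 1$ over $Z_0$ (see
\cite[Section 4]{bz}), we may assume that $X$ is $\bQ$-factorial and
terminal over $Z_0$. In the first two steps, we either reduce to
Proposition \ref{basic} or find a factorization
\begin{equation}\label{factor}
X\overset{g}{\longrightarrow}X_1\overset{f_1}{\longrightarrow}Z
\end{equation}
into contractions of positive relative dimension with the following
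properties. The map $g$ is $\epsilon$-trivial. The generalized sub-pair
$(X_1,B_1+\mathbf M_1)$ given by \ref{cbf} makes $f_1$ an
$\epsilon'$-trivial fibration, where $\epsilon'$ depends only on
$(d,\epsilon)$.

\setcounter{step}{0}
\begin{step}[The case when $K_{X_\eta}\not\equiv 0$]
Since $-K_{X_\eta}$ is pseudo-effective, $K_{X_\eta}$ is not. A
$K_X$-MMP over $Z_0$ is crepant for our generalized pair, and it ends
with a Mori fiber space $g:X\to X_1$ \cite{bchm}. If $\dim X_1=1$, we
are in case (F).

Otherwise we must find $\epsilon'$. We work over $Z_0$. Choose $A$ on
$X_1$ such that $-K_X+g^*A$ is ample. For small rational $\delta>0$,
the divisor $(1-\delta)\bN_U+\delta p^*(-K_X+g^*A)$ on a resolution
$p:U\to X$ is nef and big. Let $N_\delta$ be an effective member of its
$\bQ$-linear system with sufficiently small multiplicities. The
ordinary pair $(X,(1-\delta)B+p_*N_\delta)$ is $\epsilon/2$-lc, and its
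log canonical divisor is $\bQ$-trivial over $X_1$. Its log discrepancy
at $E$ is at most $(1-\delta)a(E)+\delta a_0(E)$, where $a_0$ denotes
the log discrepancy for $(X,0)$. By Theorem \ref{bounded} (iii),
$$(1-\delta)a(E)+\delta a_0(E)\geq\epsilon'm(E)$$
whenever $E$ dominates a divisor over $X_1$ with multiplicity $m(E)$.
Letting $\delta\to 0$, we get (\ref{factor}).
\end{step}

\begin{step}[The case when $K_{X_\eta}\equiv 0$]\label{st-cy}
Now $B_\eta=0$ and $K_{X_\eta}\sim_{\bQ}0$. By the negativity lemma,
$\bN$ is $\bQ$-trivial over $Z_0$. If $X_\eta$ is primitive, we are in
case (P).

Otherwise there is an effective divisor $G$ with $0<\kappa(G_\eta)<d$.
By Theorem \ref{recent} (i), the pair $(X,\delta G)$ has a good minimal
model over $Z_0$ for small $\delta>0$. This model is crepant to
$(X,0)$, and its Iitaka contraction gives $g$.

Consider the generalized klt pair induced on a general fiber of $f_1$.
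Its log canonical divisor is $\bQ$-trivial. By the ACC for log
canonical thresholds \cite[Theorem 1.1]{hmx}, its coefficients lie in a
DCC set depending only on $d$. By Theorem \ref{recent} (ii), its nef
part has bounded Cartier index. Such pairs are $\epsilon'$-lc for a
uniform $\epsilon'>0$. Indeed, otherwise we could extract divisors
whose coefficients strictly increase to one, contrary to the global ACC
\cite[Theorem 1.6]{bz}. So we get (\ref{factor}) again.
\end{step}

\begin{step}[Induction]
The definition of the discriminant shows that $f$ and $f_1$ have the
same thresholds $t_P$. Hence they have the same moduli part.

Let $E$ be an essential divisor of multiplicity one over $P$. The
restriction of $\ord_E$ to $\mathbb C(X_1)$ takes the value one on a
local parameter at $P$. So it equals $\ord_Q$ for a divisor $Q$ over
$X_1$. Moreover, $E$ has multiplicity one over $Q$, and $Q$ has
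multiplicity one over $P$. We have $t_P\leq t_Q\leq a(E)=t_P$. Thus $E$
is essential for $g$, and $Q$ is essential for $f_1$.

Let $Q_P$ and $Q'_P$ be the divisors obtained in this way from $E_P$
and $E'_P$. Let $T$ be a non-singular model of $X_1$ that contains them
and on which $\mathbf M_1$ descends. Let $C_1$ be a constant that works
for both $g$ and $f_1$ by induction.

For (A), there are at most $C_1h$ points $P$ with $Q_P\ne Q'_P$, by (A)
for $f_1$. Let $\Sigma'$ be the set of the remaining points of
$\Sigma$. By (A$'$) for $g$, the divisor
$C_1\mathbf M_{1,T}-\sum_{P\in\Sigma'}Q_P$ is pseudo-effective. By (B)
for $f_1$, we get $\#\Sigma'\leq C_1^2h$.

For (B), the divisor $C_1\mathbf M_{1,T}-\sum b_PQ_P$ is
pseudo-effective by (B$'$) for $g$. By (B) for $f_1$, we get
$\sum b_P\leq C_1^2h$.
\end{step}
This proves Proposition \ref{induction}, and hence Theorem \ref{main}.
\end{proof}

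\begin{ex}\label{example}
Let $0<\epsilon<1/2$ be rational. Let $\varphi:Z\to\mathbb P^1$ have
degree $n$, with simple zeros and poles. On $X=\mathbb P^1\times Z$, put
$$B:=(1-\epsilon)(S_0+S_\infty)+\epsilon(S_1+S_\varphi),$$
where $S_0$, $S_1$, $S_\infty$ are constant sections and $S_\varphi$ is
the graph of $\varphi$. Then $B_Z=0$ and $\deg M_Z=\epsilon n$. Over
each zero or pole of $\varphi$, the fiber is essential, and so is the
exceptional divisor of the blow-up of the point where two sections
meet. So $\deg D_f=2n$, and $c(1,\epsilon)\leq\epsilon/2$.
\end{ex}

\section{Applications}\label{sec5}

\subsection{Semi-stable families}

\begin{cor}\label{semistable}
Let $f:X\to Z$ be a semi-stable projective family of relative dimension
$d\geq 1$ over a projective curve. Assume that the general fiber is
connected and has trivial canonical bundle. Then the number of fibers
none of whose components carries a non-zero holomorphic $d$-form is at
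most $C(d,1)\deg f_*\omega_{X/Z}$.
\end{cor}

These are the fibers at infinite Weil--Petersson distance \cite{wa}. We
do not assume that $K_X$ is relatively trivial.

\begin{proof}
Let $\lambda$ be a divisor with
$\cO_Z(\lambda)\simeq f_*\omega_{X/Z}$. We have
$K_{X/Z}\sim f^*\lambda+V$, where $V\geq 0$ is vertical and contains no
whole fiber. Then $(X,-V)\to Z$ is $1$-trivial, with $B_Z=0$ and
$M_Z=\lambda$. Every component of a fiber that is not contained in $V$
is essential of multiplicity one.

Let $E$ be such a component in one of the fibers in the statement. A
local generator of $f_*\omega_{X/Z}$ restricts to a non-zero
logarithmic $d$-form on $E$. This form must have a pole along
$E\cap E'$ for another component $E'$. Hence $E'\not\subset V$, and
Proposition \ref{induction} (A) applies.
\end{proof}

\subsection{Log canonical fibers}

If the general fiber is lc but not klt, then no fiber is klt. The
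degenerate fibers are then those in which the minimal lc centers become
smaller.

\begin{cor}\label{lc}
Let $f:X\to Z$ be a contraction from a projective variety onto a curve.
Let $B\geq 0$ satisfy $K_X+B\sim_{\bQ}f^*(K_Z+M)$, with $nB$ integral.
Assume that $(X,B+f^*P)$ is dlt for every $P\in Z$. Let $e$ be the
dimension of a minimal lc center of a general fiber, where a klt fiber
counts as its own center. Then the number of points $P$ over which
$(X,B+f^*P)$ has an lc center of dimension less than $e$ is at most
$C'\deg M$, where $C'$ depends only on $e$ and $n$.
\end{cor}
\begin{proof}
The fibers are reduced and the discriminant is zero. So $M$ is the
moduli part, and $\deg M\geq 0$ by \cite{f}. We may assume $e\geq 1$.

Let $W$ be a horizontal lc center of relative dimension $e$, with $W=X$
in the klt case. Put $K_W+B_W:=(K_X+B)|_W$. Every pair
$(W,B_W+f^*P|_W)$ is dlt, and $\lfloor B_W\rfloor=0$. Let
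$W\to Z_1\to Z$ be the Stein factorization. The fibers of $W\to Z$ are
reduced, so $Z_1\to Z$ is \'etale. The discriminant of
$(W,B_W)\to Z_1$ is zero. Therefore its moduli part is the pull-back of
$M$.

The general fiber of $(W,B_W)\to Z_1$ is klt, and its coefficients lie
in a DCC set depending only on $n$. By the global ACC
\cite[Theorem 1.5]{hmx}, it is $\epsilon$-lc for some
$\epsilon=\epsilon(e,n)$.

Let $P$ be a point as in the statement. All minimal lc centers of
$(X,B+f^*P)$ over $P$ have the same dimension \cite[Theorem 4.40]{ko}.
So every fiber of $W\to Z_1$ above $P$ contains an lc center of
dimension less than $e$, and is therefore reducible. Its components are
essential of multiplicity one. We apply Proposition \ref{induction} (A)
to $W\to Z_1$ and divide by the degree of $Z_1\to Z$.
\end{proof}

\begin{thebibliography}{ELMNP}

\bibitem[Am]{am} F.~Ambro, Shokurov's boundary property, J. Differential Geom. {\bf 67} (2004), 229--255.

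\bibitem[AI]{ai} F.~Ambro and A.~Ito, Successive minima of line bundles, Adv. Math. {\bf 365} (2020), 107045.

\bibitem[BFMT]{bfmt} B.~Bakker, S.~Filipazzi, M.~Mauri, and J.~Tsimerman, Baily--Borel compactifications of period images and the b-semiampleness conjecture, arXiv:2508.19215.

\bibitem[Bi1]{bi1} C.~Birkar, Singularities of linear systems and boundedness of Fano varieties, Ann. of Math. {\bf 193} (2021), 347--405.

\bibitem[Bi2]{bi2} C.~Birkar, Singularities on Fano fibrations and beyond, arXiv:2305.18770.

\bibitem[BCHM]{bchm} C.~Birkar, P.~Cascini, C.~D.~Hacon, and J.~McKernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. {\bf 23} (2010), 405--468.

\bibitem[BZ]{bz} C.~Birkar and D.-Q.~Zhang, Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs, Publ. Math. IH\'ES {\bf 123} (2016), 283--331.

\bibitem[BDPP]{bdpp} S.~Boucksom, J.-P.~Demailly, M.~P\u aun, and T.~Peternell, The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension, J. Algebraic Geom. {\bf 22} (2013), 201--248.

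\bibitem[BFJ]{bfj} S.~Boucksom, C.~Favre, and M.~Jonsson, Differentiability of volumes of divisors and a problem of Teissier, J. Algebraic Geom. {\bf 18} (2009), 279--308.

\bibitem[CaP]{cp} F.~Campana and M.~P\u aun, Foliations with positive slopes and birational stability of orbifold cotangent bundles, Publ. Math. IH\'ES {\bf 129} (2019), 1--49.

\bibitem[CoP]{cop} G.~Codogni and Zs.~Patakfalvi, Positivity of the CM line bundle for families of K-stable klt Fano varieties, Invent. Math. {\bf 223} (2021), 811--894.

\bibitem[EKL]{ekl} L.~Ein, O.~K\"uchle, and R.~Lazarsfeld, Local positivity of ample line bundles, J. Differential Geom. {\bf 42} (1995), 193--219.

\bibitem[ELMNP]{elmnp} L.~Ein, R.~Lazarsfeld, M.~Musta\c t\u a, M.~Nakamaye, and M.~Popa, Restricted volumes and base loci of linear series, Amer. J. Math. {\bf 131} (2009), 607--651.

\bibitem[EFM]{efm} D.~Eriksson, G.~Freixas i Montplet, and C.~Mourougane, BCOV invariants of Calabi--Yau manifolds and degenerations of Hodge structures, Duke Math. J. {\bf 170} (2021), 379--454.

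\bibitem[Fi]{fi} S.~Filipazzi, On a generalized canonical bundle formula and generalized adjunction, Ann. Sc. Norm. Super. Pisa Cl. Sci. {\bf 21} (2020), 1187--1221.

\bibitem[F1]{f} O.~Fujino, Higher direct images of log canonical divisors and positivity theorems, arXiv preprint, February 2003.

\bibitem[F2]{f2} O.~Fujino, Notes on the weak positivity theorems, Adv. Stud. Pure Math. {\bf 75} (2017), 73--118.

\bibitem[FH]{fh} O.~Fujino and K.~Hashizume, Adjunction and inversion of adjunction, Nagoya Math. J. {\bf 249} (2023), 119--147.

\bibitem[FKL]{fkl} M.~Fulger, J.~Koll\'ar, and B.~Lehmann, Volume and Hilbert function of $\mathbb R$-divisors, Michigan Math. J. {\bf 65} (2016), 371--387.

\bibitem[GKP]{gkp} D.~Greb, S.~Kebekus, and T.~Peternell, Movable curves and semistable sheaves, Int. Math. Res. Not. (2016), 536--570.

\bibitem[HMX]{hmx} C.~D.~Hacon, J.~McKernan, and C.~Xu, ACC for log canonical thresholds, Ann. of Math. {\bf 180} (2014), 523--571.

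\bibitem[HJL]{hjl} Z.~Hu, Y.~Ji, and K.~Liu, Log abundance via pluricanonical nonvanishing, arXiv:2612.25116.

\bibitem[HLS]{hls} Z.~Hu, K.~Liu, and Y.~Shen, Uniform indices and effective Iitaka fibrations, arXiv:2612.25064.

\bibitem[HK]{hk} J.-M.~Hwang and J.~Keum, Seshadri-exceptional foliations, Math. Ann. {\bf 325} (2003), 287--297.

\bibitem[Ka]{ka} Y.~Kawamata, Subadjunction of log canonical divisors, II, Amer. J. Math. {\bf 120} (1998), 893--899.

\bibitem[KKMS]{kkms} G.~Kempf, F.~Knudsen, D.~Mumford, and B.~Saint-Donat, {\em Toroidal embeddings I}, Lecture Notes in Math. {\bf 339}, Springer, 1973.

\bibitem[Ko]{ko} J.~Koll\'ar, {\em Singularities of the minimal model program}, Cambridge Tracts in Math. {\bf 200}, 2013.

\bibitem[La]{la} M.~Laurent, Linear forms in two logarithms and interpolation determinants, Acta Arith. {\bf 66} (1994), 181--199.

\bibitem[NX]{nx} J.~Nicaise and C.~Xu, The essential skeleton of a degeneration of algebraic varieties, Amer. J. Math. {\bf 138} (2016), 1645--1667.

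\bibitem[O1]{oa1} OpenAI, Log abundance in characteristic zero, preprint, September 2026.

\bibitem[O2]{oa2} OpenAI, Uniform log Iitaka fibrations and bounded moduli denominators, preprint, October 2026.

\bibitem[PS]{ps} Yu.~G.~Prokhorov and V.~V.~Shokurov, Towards the second main theorem on complements, J. Algebraic Geom. {\bf 18} (2009), 151--199.

\bibitem[SB]{sb} N.~I.~Shepherd-Barron, Perfect forms and the moduli space of abelian varieties, Invent. Math. {\bf 163} (2006), 25--45.

\bibitem[Wa]{wa} C.-L.~Wang, On the incompleteness of the Weil--Petersson metric along degenerations of Calabi--Yau manifolds, Math. Res. Lett. {\bf 4} (1997), 157--171.

\bibitem[Xu]{xu} K.~Xu, Picard ranks and Hodge numbers of Calabi--Yau varieties, arXiv:2611.30618.

\end{thebibliography}

\end{document}
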